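\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Gs}{G^*_{\mathbb{Q}}}
\newcommand{\df}{d_{f_{\mathbb{Q}}}}
\newcommand{\ind}{\mathbf{1}}

\title{A Short Proof of the Optimal Convergence Rates of Deep Neural Network Classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Meyer's theorem on empirical risk minimization over sparse ReLU networks under the Tsybakov noise condition. The Bayes rule is a finite union of pieces, each given by the part of a box on one side of a graph. We perturb the inequality defining each piece by an affine contraction, after which the approximation error follows from convexity. The union of the perturbed pieces is exactly a level set of a network, so no indicator function has to be approximated. One Chernoff bound completes the proof. The assumptions and the estimator are those of the original theorem. The argument also gives explicit constants for the network size and allows a smaller logarithmic factor. For H\"older boundaries we verify the approximation hypothesis and prove the matching lower bound.
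\end{abstract}

\noindent\emph{MSC2020 subject classifications:} 62C20, 62G05.

\section{Introduction}

Let $(X_i,Y_i)_{i=1}^n$ be an i.i.d.\ sample from a distribution $\Q$ on $[0,1]^d\times\{0,1\}$ and let $f_\Q(x):=\Q(Y=1\mid X=x)$. The task is to estimate the Bayes rule
\[
  \Gs:=\Big\{x\in[0,1]^d\ \Big|\ f_\Q(x)\geq\frac12\Big\}
\]
by a set that a neural network describes. The error of a set $G$ is measured by
\[
  \df(G,\Gs):=\int_{G\Delta\Gs}|2f_\Q-1|\,\mathrm{d}\Q_X,
  \qquad d_\Delta(G,\Gs):=\Q_X(G\Delta\Gs).
\]
The noise condition of \cite{MT,Tsy} links the two quantities through
\begin{equation}\label{noise}
  \df(G,\Gs)\geq c_1d_\Delta^\kappa(G,\Gs),
\end{equation}
where $\kappa\geq1$ and $c_1>0$. Suppose that the boundary of $\Gs$ is described piecewise by functions which networks with about $\epsilon^{-\rho}$ weights approximate within $\epsilon$. Suppose also that $|2f_\Q-1|$ grows at most with exponent $\kappa-1$ away from this boundary. The main theorem of Meyer \cite[Theorem 3.5]{Meyer} states that a minimizer of the empirical misclassification error over sparse networks then has excess risk of order $n^{-\kappa/(2\kappa+\rho-1)}$, up to a logarithmic factor. This article gives a simpler proof of that theorem.

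For H\"older boundaries the rate goes back to \cite{MT,Tsy}. Kim, Ohn and Kim \cite{KOK}, building on the approximation theory of \cite{PV}, obtained a slower rate for networks under the noise condition alone. Hu, Liu, Shang and Cheng \cite{HLSC} reach the optimal rate for a single H\"older boundary fragment under a two-sided condition whose exponent may vary along the boundary. More recent work treats piecewise smooth boundaries in planar images \cite{KO} and noiseless classification of definable sets \cite{KP}. These results concern other settings, and the proof in \cite{Meyer} is the only one we know of the theorem in its stated generality.

\subsection{Contribution}

Like the proof in \cite{Meyer}, ours combines an approximation result, a count of networks and a deviation inequality. The simplifications are the following.
\begin{itemize}
\item \emph{Convexity replaces the case analysis.} Near a face of a box, a small error in the boundary function can misclassify points at which $|2f_\Q-1|$ is large. Meyer's idea is to move the approximating graph away from the middle of the box. He does so with a three-piece correction network and then examines the possible positions of the graph. We keep the idea and implement it by an affine contraction of one input coordinate. This changes one weight and one shift, and all positions of the graph are handled at once.
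\item \emph{No indicator function is approximated.} The construction in \cite{Meyer} adds up approximate indicators of the pieces. This requires steep ramps, separated supports, and auxiliary networks that produce large numbers from bounded weights. We instead add up the violations of the inequalities defining a piece and take the smallest of these sums. Beyond the given boundary networks, this needs $2d+2$ units per piece and some units that only copy values.
\item \emph{One Chernoff bound suffices.} Each candidate is compared directly with the approximating set, so the splitting of the empirical process and both applications of Bernstein's inequality disappear. Arguments of this kind for finite classes are standard, see \cite{BBL,vE}.
\end{itemize}
The entire proof consists of Lemma \ref{count}, Appendix \ref{appA} and Appendix \ref{appB1}. It quotes no result from the literature.

\subsection{Outline}

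Section \ref{general} states the deviation inequality. Section \ref{networks} introduces the networks and the Bayes rules, and states the main theorem and its consequence for H\"older boundaries. Section \ref{lower} shows that the rate is optimal in that case, and Section \ref{remarks} closes with some remarks. Apart from the counting argument, the proofs are in the appendices.

\subsection{Notation}

We write $\mathbb{N}=\{1,2,\dots\}$ and $0^0=1$, and $\lambda$ denotes Lebesgue measure. Deleting the $j$-th coordinate of $x$ gives $x_{-j}$. Boundaries of sets are taken relative to $[0,1]^d$; this convention matters only for the lower bound. For $\beta>0$ put $m:=\lceil\beta\rceil-1$. The H\"older ball $\mathcal{F}_{\beta,B,k}$ consists of the $m$ times differentiable functions $g:[0,1]^k\to\mathbb{R}$ with
\[
  \sum_{|\alpha|\leq m}\|\partial^\alpha g\|_\infty
  +\sum_{|\alpha|=m}\sup_{x\neq y}
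  \frac{|\partial^\alpha g(x)-\partial^\alpha g(y)|}{\|x-y\|_\infty^{\beta-m}}\leq B.
\]

\section{General Convergence Results}\label{general}

\subsection{Classification Setup}

A measurable set $G$ predicts the label $\ind(x\in G)$. Its loss and its empirical risk are
\[
  \ell_G(x,y):=\ind\big(y\neq\ind(x\in G)\big),\qquad
  R_n(G):=\frac1n\sum_{i=1}^n\ell_G(X_i,Y_i).
\]
Conditioning on $X$ shows that $\E[\ell_G(X,Y)-\ell_{\Gs}(X,Y)]=\df(G,\Gs)$. Whenever $R_n$ is minimized, ties may be broken in any measurable way.

\subsection{Consistency Results}

The following inequality is all the probability that the main theorem requires. It is proved in Appendix \ref{appA}.

\begin{prop}\label{erm}
Let $\mathcal{G}$ be a finite collection of measurable sets which satisfy \eqref{noise}, and let $\hat G_n$ minimize $R_n$ over $\mathcal{G}$. If $G_0\in\mathcal{G}$ and $t\geq2\df(G_0,\Gs)$, then
\[
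  \Pb\big(\df(\hat G_n,\Gs)>t\big)
  \leq|\mathcal{G}|\exp\Big(-\frac{c_1^{1/\kappa}}{32}\,n\,t^{2-1/\kappa}\Big).
\]
\end{prop}

\section{Convergence Rates for Neural Networks}\label{networks}

The classes of networks and of Bayes rules below are those of \cite{Meyer}.

\subsection{Definitions regarding Neural Networks}

\begin{definition}
Let $\sigma(y):=\max\{y,0\}$ act coordinatewise. A network with $L\geq0$ hidden layers is a tuple $\Phi=(W_1,b_1,\dots,W_L,b_L,W_{L+1})$ of matrices and shift vectors of compatible sizes. Its realization is
\[
  R(\Phi)(x):=W_{L+1}x^{(L)},\qquad x^{(0)}:=x,\qquad
  x^{(i)}:=\sigma\big(W_ix^{(i-1)}-b_i\big).
\]
The coordinates of $x^{(i)}$ are the units of layer $i$. The entries of all $W_i$ and $b_i$ are the weights, and the number of nonzero weights is the sparsity.
\end{definition}

\begin{definition}
For $c\in\mathbb{N}$ let $\mathcal{W}_c:=2^{-c}\mathbb{Z}\cap[-1,1]$. For $L\geq0$ and $s\geq1$, a network has size $(L,s,c)$ if it has one output, at most $L$ hidden layers, sparsity at most $s$ and all weights in $\mathcal{W}_c$. We put
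\[
  \mathcal{N}_{L,s,c}:=\Big\{\{x\in[0,1]^d\mid R(\Phi)(x)=1\}\ \Big|\ \Phi\text{ has size }(L,s,c)\Big\}
\]
and denote the union of all these classes by $\mathcal{N}$.
\end{definition}

These classes are finite by the usual counting argument.

\begin{lemma}\label{count}
We have $|\mathcal{N}_{L,s,c}|\leq(L+1)\big((L+1)(s+d)^22^{c+2}\big)^s$.
\end{lemma}

\begin{proof}
We may take $L$ and $s$ to be integers. Units without a nonzero outgoing weight have no effect, so we may assume that each hidden layer has at most $s$ units. Regard $b_i$ as an extra column of $W_i$. The realization is determined by the number of layers and by a list of $s$ quadruples (layer, row, column, value) which records the nonzero weights and is filled up with entries of value zero. Each quadruple has at most $(L+1)(s+d)^22^{c+2}$ possible values.
\end{proof}

\subsection{Conditions on the Bayes Rule}

\begin{definition}\label{sets}
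Let $d\geq2$, $\beta\geq0$, $B,\epsilon_1,\epsilon_2>0$ and $r\in\mathbb{N}$, and let $\mathcal{F}$ be a class of real functions on $[0,1]^{d-1}$. A set $H$ belongs to $\mathcal{K}^{\mathcal{F}}_{\Q,\beta,B,\epsilon_1,\epsilon_2,r,d}$ if $H=H_1\cup\dots\cup H_u$ with $0\leq u\leq r$ and the following holds for every $\nu$.
\begin{enumerate}
\item There are a box $D_\nu=\prod_{i=1}^d[a_i^\nu,b_i^\nu]$ with $0\leq a_i^\nu<b_i^\nu\leq1$, an index $j_\nu$, a sign $\iota_\nu\in\{-1,1\}$ and a function $\gamma_\nu\in\mathcal{F}$ such that
\[
  H_\nu=\{x\in D_\nu\mid\iota_\nu x_{j_\nu}\leq\gamma_\nu(x_{-j_\nu})\}.
\]
\item $\lambda(D_\nu\cap D_{\nu'})=0$ for $\nu'\neq\nu$.
\item If $\beta>0$, then for each $x\in D_\nu\cap\partial H$ there is a $g\in\mathcal{F}_{\beta,B,1}$, with $g^{(i)}(0)=0$ for all integers $0\leq i<\beta$, such that
\[
  |2f_\Q(y)-1|\leq g(|y_{j_\nu}-x_{j_\nu}|)
\]
whenever $y\in[0,1]^d$, $y_{-j_\nu}=x_{-j_\nu}$ and $|y_{j_\nu}-x_{j_\nu}|\leq\epsilon_1$.
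\item $b^\nu_{j_\nu}-a^\nu_{j_\nu}\geq\epsilon_2$.
\end{enumerate}
\end{definition}

The function in item 3 satisfies $|g^{(m)}(t)|\leq Bt^{\beta-m}$ for $m=\lceil\beta\rceil-1$. Integrating $m$ times gives $|g(t)|\leq Bt^\beta$. Hence, for $x$ and $y$ as in item 3,
\begin{equation}\label{growth}
  |2f_\Q(y)-1|\leq\bar B\,|y_{j_\nu}-x_{j_\nu}|^\beta,\qquad\bar B:=\max\{B,1\}.
\end{equation}
For $\beta=0$ this inequality holds trivially.

\subsection{Main Theorem}

\begin{theo}\label{main}
Fix the parameters of Definition \ref{sets}, let $\rho,M,c_1>0$ and put $\kappa:=1+\beta$. For constants $\epsilon_0,C_1,C_2>0$ and $C_3,C_4\in\mathbb{N}$ write
\begin{gather*}
  L_0(\epsilon):=C_1\lceil\log\epsilon^{-1}\rceil,\qquad
  s_0(\epsilon):=C_2\epsilon^{-\rho}\log\epsilon^{-1},\\
  c_0(\epsilon):=C_3+C_4\lceil\log\epsilon^{-1}\rceil,
\end{gather*}
and assume the following.
\begin{itemize}
\item[(F)] For all $\gamma\in\mathcal{F}$ and $\epsilon\in(0,\epsilon_0)$ there is a network $\Phi$ of size $(L_0(\epsilon),s_0(\epsilon),c_0(\epsilon))$ with $\|R(\Phi)-\gamma\|_\infty\leq\epsilon$.
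\end{itemize}
Let $\mathfrak{Q}$ be a class of distributions such that for every $\Q\in\mathfrak{Q}$
\begin{itemize}
\item[(a)] $\Q_X$ has a Lebesgue density bounded by $M$,
\item[(b)] $\Gs\in\mathcal{K}^{\mathcal{F}}_{\Q,\beta,B,\epsilon_1,\epsilon_2,r,d}$,
\item[(c)] inequality \eqref{noise} holds for all $G\in\mathcal{N}$.
\end{itemize}
Let $\tau_n\to\infty$ satisfy
\begin{equation}\label{balance}
  \tau_n^{2\kappa+\rho-1}\log^2\tau_n\leq n
\end{equation}
for large $n$, and let $\hat G_n$ minimize $R_n$ over
\[
  \mathcal{N}_n:=\mathcal{N}_{2L_0(\tau_n^{-1}),\ (r+1)s_0(\tau_n^{-1}),\ \lceil2\kappa\rceil c_0(\tau_n^{-1})}.
\]
Then, for every $p>0$,
\begin{align*}
  \limsup_{n\to\infty}\ \sup_{\Q\in\mathfrak{Q}}\ \tau_n^{p\kappa}\,\E\big[\df^p(\hat G_n,\Gs)\big]&<\infty,\\
  \limsup_{n\to\infty}\ \sup_{\Q\in\mathfrak{Q}}\ \tau_n^{p}\,\E\big[d_\Delta^p(\hat G_n,\Gs)\big]&<\infty.
\end{align*}
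\end{theo}

Both of the sequences
\begin{equation}\label{tau}
  \tau_n=\frac{n^{1/(2\kappa+\rho-1)}}{\log^{2/\rho}n}
  \qquad\text{and}\qquad
  \tau_n=\Big(\frac{n}{\log^2n}\Big)^{1/(2\kappa+\rho-1)}
\end{equation}
satisfy \eqref{balance}, since eventually $1\leq\tau_n\leq n$ and $\tau_n^{2\kappa+\rho-1}\leq n/\log^2n$. The first gives exactly \cite[Theorem 3.5]{Meyer}, with the values $C_1'=2$, $C_2'=r+1$ and $C_3'=\lceil2\kappa\rceil$ for the constants left unspecified there. The second has a smaller logarithmic loss. The proof is in Appendix \ref{appB1}.

\subsection{Results for Regular Boundaries}

Hypothesis (F) holds for H\"older balls. This is \cite[Lemma 3.6]{Meyer}; Appendix \ref{appB2} contains a proof.

\begin{lemma}\label{holder}
For $\beta_2,B_2>0$, the class $\mathcal{F}_{\beta_2,B_2,d-1}$ satisfies (F) with $\rho=(d-1)/\beta_2$ and suitable constants $\epsilon_0,C_1,\dots,C_4$.
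\end{lemma}

\begin{cor}\label{corollary}
Let (a), (b) and (c) hold with $\mathcal{F}=\mathcal{F}_{\beta_2,B_2,d-1}$. Then the conclusions of Theorem \ref{main} hold with $\rho=(d-1)/\beta_2$ for either sequence in \eqref{tau}.
\end{cor}

\section{Lower Bound}\label{lower}

The power of $n$ in Corollary \ref{corollary} cannot be improved. We record this result of \cite[Theorem 4.1]{Meyer} and prove it in Appendix \ref{appC}.

\begin{theo}\label{lowerbound}
Let $\mathcal{F}=\mathcal{F}_{\beta_2,B_2,d-1}$, $\rho=(d-1)/\beta_2$, $M\geq1$ and $\epsilon_2\leq1$. Let $\mathfrak{Q}$ consist of all distributions satisfying (a), (b) and (c), where $c_1>0$ is small enough in terms of $\beta$ and $B$. Put $\tau_n:=n^{1/(2\kappa+\rho-1)}$. Then, for every $p>0$,
\begin{align*}
  \liminf_{n\to\infty}\ \inf_{G_n}\ \sup_{\Q\in\mathfrak{Q}}\ \tau_n^{p\kappa}\,\E\big[\df^p(G_n,\Gs)\big]&>0,\\
  \liminf_{n\to\infty}\ \inf_{G_n}\ \sup_{\Q\in\mathfrak{Q}}\ \tau_n^{p}\,\E\big[d_\Delta^p(G_n,\Gs)\big]&>0.
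\end{align*}
The infimum runs over all estimators, that is, all $G_n$ for which $\ind(x\in G_n)$ is jointly measurable in $x$ and the sample.
\end{theo}

The preprint version of \cite{Meyer} asks for a large constant at this point, and its proof places the constant on the other side of \eqref{noise}. With \eqref{noise} as written, $c_1$ has to be small.

\section{Concluding Remarks}\label{remarks}

Each assumption of Theorem \ref{main} has a separate role in the proof. The noise condition controls the second moment in Proposition \ref{erm} and converts the bound on $\df$ into one on $d_\Delta$. The growth condition \eqref{growth} makes a band of width $\delta$ around the boundary cost $\delta^\kappa$ instead of $\delta$. The lower bound $\epsilon_2$ on the heights of the boxes ensures that a contraction by $\delta\asymp\epsilon$ absorbs an approximation error $\epsilon$. The networks from (F) are used without any change to their hidden layers. The theorem therefore applies to every class satisfying (F); we have not revisited the verification of (F) for the compositional classes discussed in \cite{Meyer}. As there, the estimator is a global minimizer over a class that depends on $\kappa$ and $\rho$, and we do not address computation or adaptation.

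\appendix

\section{General Convergence Results}\label{appA}

\begin{proof}[Proof of Proposition \ref{erm}]
Fix $G\in\mathcal{G}$ with $\eta:=\df(G,\Gs)>t$. The variable $Z:=\ell_G(X,Y)-\ell_{G_0}(X,Y)$ takes values in $\{-1,0,1\}$. Since $\df(G_0,\Gs)\leq\eta/2$, the triangle inequality and \eqref{noise} give
\[
  \mu:=\E Z\geq\eta/2,\qquad
  v:=\E Z^2=\Q_X(G\Delta G_0)\leq2(\eta/c_1)^{1/\kappa}.
\]
As $0<\mu\leq v$, the number $a:=\mu/(2v)$ lies in $(0,1/2]$. By Markov's inequality and the bound $e^{-z}\leq1-z+z^2$ for $|z|\leq1$,
\[
  \Pb\big(R_n(G)\leq R_n(G_0)\big)\leq\big(\E e^{-aZ}\big)^n
  \leq(1-a\mu+a^2v)^n\leq e^{-n\mu^2/(4v)}.
\]
Here $\mu^2/(4v)\geq c_1^{1/\kappa}t^{2-1/\kappa}/32$. Since $R_n(\hat G_n)\leq R_n(G_0)$, a union bound over all such $G$ proves the claim.
\end{proof}

\section{Convergence Rates for Neural Networks}\label{appB}

\subsection{Proof of the Main Result}\label{appB1}

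\begin{prop}\label{approx}
Assume (F), (a) and (b). There is a constant $c_2$ such that for all sufficiently small $\epsilon$ and all $\Q\in\mathfrak{Q}$, some
$G\in\mathcal{N}_{2L_0(\epsilon),\,(r+1)s_0(\epsilon),\,\lceil2\kappa\rceil c_0(\epsilon)}$
satisfies $\df(G,\Gs)\leq c_2\epsilon^\kappa$.
\end{prop}

\begin{proof}
Put $c:=\lceil2\kappa\rceil c_0(\epsilon)$ and $h:=2^{-c}$. Since $c\geq2\kappa\log\epsilon^{-1}$, we have $h\leq\epsilon^\kappa\leq\epsilon$. Let $\delta$ be the smallest multiple of $h$ with $\delta\geq4\epsilon/\epsilon_2$. Then $\delta\leq(1+4/\epsilon_2)\epsilon$, so $\delta<\min\{1,\epsilon_1\}$ for small $\epsilon$.

Write $\Gs=H_1\cup\dots\cup H_u$ as in Definition \ref{sets}. If $u=0$, the zero network suffices. Otherwise, for each $\nu$, make the following choices.
\begin{itemize}
\item Take $\hat\gamma_\nu=R(\Phi_\nu)$ from (F), so that $\|\hat\gamma_\nu-\gamma_\nu\|_\infty\leq\epsilon$.
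\item Round each $a_i^\nu$ up and each $b_i^\nu$ down to $\tilde a_i^\nu,\tilde b_i^\nu\in\mathcal{W}_c$. This gives a possibly empty box $\tilde D_\nu\subseteq D_\nu$.
\item Let $m_\nu$ be the midpoint of the interval $I_\nu:=\{\iota_\nu x_{j_\nu}\mid x\in D_\nu\}$, and take $\theta_\nu\in\mathcal{W}_c$ with $|\theta_\nu-\delta m_\nu|\leq h$.
\end{itemize}
Define $G:=G_1\cup\dots\cup G_u$, where
\[
  G_\nu:=\big\{x\in\tilde D_\nu\ \big|\ (1-\delta)\iota_\nu x_{j_\nu}+\theta_\nu\leq\hat\gamma_\nu(x_{-j_\nu})\big\}.
\]

\emph{The error.} Both $G$ and $\Gs$ lie in $\bigcup_\nu D_\nu$, and $\lambda(D_\nu\setminus\operatorname{int}\tilde D_\nu)\leq2dh$. It remains to consider a point $x\in(G\Delta\Gs)\cap\operatorname{int}\tilde D_\nu$. By item 2 of Definition \ref{sets}, the interior of $D_\nu$ meets no other box, so $x\in G_\nu\Delta H_\nu$. Put
\[
  t:=\iota_\nu x_{j_\nu},\qquad\gamma:=\gamma_\nu(x_{-j_\nu}),\qquad
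  z:=\frac{\theta_\nu+\gamma-\hat\gamma_\nu(x_{-j_\nu})}{\delta}.
\]
Then $|z-m_\nu|\leq2\epsilon/\delta\leq\epsilon_2/2$, so $z\in I_\nu$ by item 4. Moreover,
\[
  x\in H_\nu\iff t\leq\gamma,\qquad\quad
  x\in G_\nu\iff(1-\delta)t+\delta z\leq\gamma.
\]
Exactly one of these holds, so $\gamma$ lies between $t$ and $(1-\delta)t+\delta z$. By convexity both numbers are interior points of $I_\nu$, and they differ by at most $\delta$. Hence
\[
  \gamma\in\operatorname{int}I_\nu\qquad\text{and}\qquad|t-\gamma|\leq\delta.
\]
Replacing $x_{j_\nu}$ by $\iota_\nu\gamma$ thus gives a point of $\operatorname{int}D_\nu$ on the graph bounding $H_\nu$. It belongs to $\partial\Gs$, because $\Gs$ and $H_\nu$ agree on $\operatorname{int}D_\nu$. So \eqref{growth} yields $|2f_\Q(x)-1|\leq\bar B\delta^\beta$. By Fubini's theorem, the bound $|t-\gamma|\leq\delta$ also shows that these points $x$ have measure at most $2\delta$. Using (a), we conclude that
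\[
  \df(G,\Gs)\leq Mr\big(2dh+2\bar B\delta^\kappa\big)\leq c_2\epsilon^\kappa,
\]
where $c_2:=2Mr\big(d+\bar B(1+4/\epsilon_2)^\kappa\big)$.

\emph{The network.} The set $G_\nu$ is the zero set of the following sum of $2d+1$ units:
\[
  V_\nu:=\sigma\big((1-\delta)\iota_\nu x_{j_\nu}+\theta_\nu-\hat\gamma_\nu(x_{-j_\nu})\big)
  +\sum_{i=1}^d\big(\sigma(\tilde a_i^\nu-x_i)+\sigma(x_i-\tilde b_i^\nu)\big).
\]
Add one further unit $U_\nu:=\sigma(1-V_\nu-U_1-\dots-U_{\nu-1})$ for each $\nu$. The familiar identity $a+\sigma(b-a)=\max\{a,b\}$ gives, by induction,
\[
  U_1+\dots+U_u=\max\{0,1-V_1,\dots,1-V_u\}.
\]
This function equals $1$ exactly on $G$, and we take it as the output.

To arrange the units in layers, run the hidden layers of $\Phi_1,\dots,\Phi_u$ side by side, and let $L\leq L_0(\epsilon)$ be their largest depth. Place the units of $V_\nu$ directly after the last hidden layer of $\Phi_\nu$; the first of them uses the negated output weights of $\Phi_\nu$. Place $U_\nu$ in layer $L+1+\nu$. The inputs and the new units number at most $q:=d+(2d+2)r$. Their values are nonnegative, so each can be copied to all later layers by $y=\sigma(y)$, at the cost of one weight per layer. Apart from the output weights of the $\Phi_\nu$, each new unit and the output use only these at most $q$ values and a shift. All weights lie in $\mathcal{W}_c$. The depth is at most $L_0(\epsilon)+r+1$, and the sparsity is at most
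\[
  rs_0(\epsilon)+q(q+1)+q\big(L_0(\epsilon)+r+1\big).
\]
As $\epsilon\to0$, both $L_0(\epsilon)$ and $s_0(\epsilon)/L_0(\epsilon)$ tend to infinity. Hence the two bounds are eventually at most $2L_0(\epsilon)$ and $(r+1)s_0(\epsilon)$. None of the smallness conditions on $\epsilon$ depends on $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be large and put $T_n:=\tau_n^\rho\log^2\tau_n$. Lemma \ref{count} gives $\log|\mathcal{N}_n|\leq c_3T_n$ for a constant $c_3$, and \eqref{balance} says that $n\tau_n^{1-2\kappa}\geq T_n$. Choose $A\geq2c_2$ with $c_1^{1/\kappa}A^{2-1/\kappa}/32\geq c_3+1$. Let $G_0\in\mathcal{N}_n$ be the set from Proposition \ref{approx} for $\epsilon=\tau_n^{-1}$. Proposition \ref{erm} with $t=A\tau_n^{-\kappa}$ yields
\[
  \Pb\big(\df(\hat G_n,\Gs)>A\tau_n^{-\kappa}\big)\leq e^{-T_n}
  \qquad\text{for all }\Q\in\mathfrak{Q}.
\]
Since $\df\leq1$, we obtain $\tau_n^{p\kappa}\,\E[\df^p(\hat G_n,\Gs)]\leq A^p+\tau_n^{p\kappa}e^{-T_n}$, and the last term tends to zero. This is the first assertion, for every $p>0$. The second follows because $d_\Delta^p\leq(\df/c_1)^{p/\kappa}$ by (c).
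\end{proof}

\subsection{Proofs for Regular Boundaries}\label{appB2}

We follow the local Taylor construction of \cite{Yar,SH} and use the multiplication network of \cite[Lemma A.3]{SH} in this form: for fixed $q$ and any $\eta\in(0,1/2)$, there is a network with weights in $[-1,1]$, at most $6q$ units per layer and $O(\log\eta^{-1})$ layers, which maps $[0,1]^q$ into $[0,1]$ and is uniformly within $\eta$ of the product of its inputs.

\begin{proof}[Proof of Lemma \ref{holder}]
Let $k:=d-1$, $m:=\lceil\beta_2\rceil-1$, $\epsilon<1/3$ and $l:=\log\epsilon^{-1}$. Implied constants depend only on $k,\beta_2,B_2$. For $K\in\mathbb{N}$ and $z\in\{0,1/K,\dots,1\}^k$, let $P_z$ be the Taylor polynomial of degree $m$ of $\gamma\in\mathcal{F}_{\beta_2,B_2,k}$ at $z$. The functions
\[
  \Lambda_z(y):=K^k\prod_{i=1}^k\sigma\big(K^{-1}-|y_i-z_i|\big)
\]
are nonnegative, sum to one on $[0,1]^k$, and vanish for $\|y-z\|_\infty\geq1/K$. Hence $\|\gamma-\sum_z\Lambda_zP_z\|_\infty=O(K^{-\beta_2})$, which is at most $\epsilon/3$ for some $K=O(\epsilon^{-1/\beta_2})$. Expanding each $P_z$ in monomials, we write $\sum_z\Lambda_zP_z$ as a sum of $N=O(\epsilon^{-\rho})$ terms
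\[
  a\,y^\alpha\prod_{i=1}^k\sigma\big(K^{-1}-|y_i-z_i|\big),
  \qquad|\alpha|\leq m,\quad|a|\leq2^J,
\]
with an integer $J=O(l)$.

Consider one term. Since $|x|=\sigma(x)+\sigma(-x)$, two layers compute its at most $m+k$ factors other than $a$, all of which lie in $[0,1]$. Multiply them with accuracy $2^{-J}\epsilon/(3N)$, double the result $J$ times by $x\mapsto\sigma(x)+\sigma(x)$, and apply the output weight $a2^{-J}$. This approximates the term within $\epsilon/(3N)$ by a network with weights in $[-1,1]$, $L=O(l)$ layers and at most $w=O(1)$ units per layer, the input included. By copying the last unit, we give all $N$ networks the same depth.

Now round all weights to $\mathcal{W}_c$. By induction on $i$, the values in layer $i$ are bounded by $(w+1)^i$ before and after rounding, and they change by at most $i(w+1)^i2^{-c}$. The same holds for the output with $i=L+1$. So some $c=O(l)$ makes each output change by at most $\epsilon/(3N)$. Running the $N$ networks side by side and adding their outputs approximates $\gamma$ within $\epsilon$, with $O(l)$ layers and sparsity $O(Nl)=O(\epsilon^{-\rho}l)$. As $\mathcal{W}_c$ increases with $c$, this proves (F).
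\end{proof}

\section{Lower Bound}\label{appC}

As in \cite{MT,Meyer}, we apply Assouad's method to a boundary made of small bumps. Here the distributions differ only inside a thin slab, so that a pointwise bound controls their divergence. We use Pinsker's inequality $\mathrm{TV}\leq\sqrt{\mathrm{KL}/2}$ and the bound $\mathrm{KL}\leq(f-f')^2/(f'(1-f'))$ for Bernoulli laws with means $f$ and $f'$; see \cite[Section 2.4]{Book}.

\begin{proof}[Proof of Theorem \ref{lowerbound}]
Let $k:=d-1$, $K:=\lceil\tau_n^{1/\beta_2}\rceil$ and $h:=K^{-\beta_2}$, so that $2^{-\beta_2}\tau_n^{-1}\leq h\leq\tau_n^{-1}$. Fix a smooth nonzero $\phi:\mathbb{R}^k\to[0,1]$ with compact support in $(0,1)^k$. For a binary vector $w$ indexed by $i\in\{0,\dots,K-1\}^k$ put
\[
  \gamma_w(y):=ah\sum_iw_i\phi(Ky-i),\qquad
  H_w:=\{x\in[0,1]^d\mid x_1\leq\gamma_w(x_{-1})\}.
\]
Every derivative of $\sum_iw_i\phi(\cdot-i)$ is bounded uniformly in $K$ and $w$, and the rescaling $\psi\mapsto K^{-\beta_2}\psi(K\cdot)$ does not increase the H\"older norm on $\mathbb{R}^k$. So a fixed small $a\in(0,1]$ ensures $\gamma_w\in\mathcal{F}$ and $0\leq\gamma_w\leq h$.

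Fix $b\in(0,1/4]$, so small that $t\mapsto bt^\beta$ lies in $\mathcal{F}_{\beta,B,1}$ if $\beta>0$. Let
\[
  \xi_w(x):=\begin{cases}|x_1-\gamma_w(x_{-1})|,&x_1\leq h,\\ x_1-h,&x_1>h.\end{cases}
\]
Under $\Q_w$, let $X$ be uniform and let $2f_{\Q_w}-1$ equal $b\xi_w^\beta$ on $H_w$ and $-b\xi_w^\beta$ elsewhere.

\emph{Membership in $\mathfrak{Q}$.} Condition (a) is clear. The Bayes rule is $H_w$, since $\xi_w>0$ outside $H_w$. Its boundary lies on the graph of $\gamma_w$, and $\xi_w(x)\leq|x_1-\gamma_w(x_{-1})|$. So (b) holds with the single box $[0,1]^d$ and $g(t)=bt^\beta$. Next, $\lambda(\xi_w\leq s)\leq3s$ for $s>0$. On at least half of any set of measure $v>0$ we therefore have $\xi_w>v/6$, and the integral of $b\xi_w^\beta$ over that set is at least $(v/2)\,b\,(v/6)^\beta$. Thus \eqref{noise} holds for every measurable $G$ as soon as $c_1\leq b/(2\cdot6^\beta)$.

\emph{Testing.} Let $w$ and $w'$ differ in one entry. The two regression functions take values in $[3/8,5/8]$. They agree outside a box of volume $hK^{-k}=h^{1+\rho}$ contained in $\{x_1\leq h\}$, and differ by at most $bh^\beta$ on it. Hence
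\[
  \mathrm{KL}(\Q_w^n,\Q_{w'}^n)\leq5b^2nh^{2\kappa+\rho-1}\leq\tfrac12,
  \qquad\mathrm{TV}(\Q_w^n,\Q_{w'}^n)\leq\tfrac12.
\]
Let $S:=\{x_1>0\}\cap\bigcup_wH_w$, so that $\lambda(S)=ah\int\phi$. For each $x\in S$ there is an index $i$ such that $x\in H_w$ if and only if $w_i=1$. If $w$ and $w'$ differ only at $i$, the events $\{x\in G_n\Delta H_w\}$ and $\{x\in G_n\Delta H_{w'}\}$ are complementary, so
\[
  \Q_w^n(x\in G_n\Delta H_w)+\Q_{w'}^n(x\in G_n\Delta H_{w'})\geq\tfrac12.
\]
Average over $w$ and integrate over $x\in S$. This shows that for some $w$ the variable $Z:=\lambda(S\cap(G_n\Delta H_w))/\lambda(S)$ has mean at least $1/4$ under $\Q_w^n$. As $Z\leq1$, it follows that $\Q_w^n(Z\geq1/8)\geq1/8$. On this event
\[
  d_\Delta(G_n,H_w)\geq\lambda(S)/8,\qquad
  d_{f_{\Q_w}}(G_n,H_w)\geq c_1\big(\lambda(S)/8\big)^\kappa.
\]
Since $\lambda(S)\geq2^{-\beta_2}a\,\tau_n^{-1}\int\phi$, both assertions follow.
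\end{proof}

\end{document}
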